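\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Necessity of strong ellipticity]
{On the necessity of strong ellipticity for the Dirichlet problem for second order systems in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real systems of $N$ second order equations with constant coefficients in $\R^n$ whose Dirichlet problem is well posed in every bounded domain. We prove that all such systems are equivalent to strongly elliptic ones if and only if $N=1$ or $nN\le 6$.
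\end{abstract}

\maketitle

\section{Introduction}
This article concerns the Dirichlet problem
\begin{equation*}
Lu:=-\sum_{\alpha,\beta=1}^n A^{\alpha\beta}D_\alpha D_\beta u=f\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega,
\end{equation*}
where $\Omega\subset\R^n$ ($n\ge2$) is a bounded domain and the $A^{\alpha\beta}$ are constant real $N\times N$ matrices. We call the problem well posed if it has exactly one solution $u\in H^1_0(\Omega)^N$ for each $f\in H^{-1}(\Omega)^N$. If $L$ is strongly elliptic, or becomes so after the equations are replaced by suitable linear combinations, then the problem is well posed in every bounded domain by the Lax--Milgram lemma. We ask whether the converse is true. In other words, is coercivity the only possible reason for solvability in all domains?

We answer this question for all $n$ and $N$. The converse is true when $N=1$ or $nN\le6$; see Theorem~\ref{thm1}. It is false in every other case; see Theorem~\ref{thm2}. The counterexamples are explicit. They satisfy no G{\aa}rding inequality, however the equations are combined, and yet their solution operators are bounded by a constant that does not depend on the domain. This follows from an a priori estimate in arbitrary open sets, Theorem~\ref{thm3}, whose proof takes up most of the paper.

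The question has a long background. Bitsadze \cite{Bi} found in 1948 an elliptic system of two equations whose homogeneous Dirichlet problem in a disc has infinitely many independent solutions. Strong ellipticity was then introduced by Vishik \cite{Vi} as a sufficient condition for solvability; see also G{\aa}rding \cite{Ga}. In smooth domains the Fredholm property holds under much weaker assumptions, for which we refer to Schechter \cite{Sc}, Agmon, Douglis, and Nirenberg \cite{ADN}, and, in the plane, Soldatov \cite{So}. These results depend on the regularity of the boundary. The work closest to ours is that of Ding, Wang, Ma, Shun, and Zhang \cite{Di} and of Hua, Lin, and Wu \cite{HLW} on the case $n=N=2$. It shows that uniqueness in all bounded domains, the determinant condition \eqref{E} below, and strong ellipticity up to linear transformations amount to the same thing; see also \cite{BF}. To our knowledge, the converse had not been decided for any other pair $(n,N)$ with $N\ge2$.

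Several ideas in our proofs come from elsewhere. Testing uniqueness on ellipsoids goes back to \cite{Bi} and Ericksen \cite{Er}. Overdetermined systems with only polynomial solutions were studied by Smith \cite{Sm}. That such systems are canceling in the sense of Van Schaftingen \cite{VS} was shown by Gmeineder and Rai\c{t}\u{a} \cite{GR}, and \eqref{cancel} is a version of this fact. Lemma~\ref{lem:decay} rests on a dichotomy used by Ayoush, Stolyarov, and Wojciechowski \cite{ASW} and Stolyarov \cite{St} for limiting Sobolev inequalities: from one scale to the next, either the $L^1$ norm of a constrained vector field grows, or the field is close to a positive measure times a fixed vector and cannot concentrate. We combine this with a monotonicity argument which uses the boundary condition only through the disjointness of two supports.

Section~\ref{sec2} fixes the notation and states the results. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively. Section~\ref{sec6} answers the same question for complex coefficients.

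\section{Preliminaries and main results}\label{sec2}

\subsection{Elliptic and strongly elliptic systems}
We always take $n\ge2$ and $A^{\alpha\beta}=A^{\beta\alpha}$. For a real symmetric $n\times n$ matrix $X$ and for $\xi\in\R^n$, we write
\[
A[X]:=\sum_{\alpha,\beta}A^{\alpha\beta}X_{\alpha\beta},\qquad A(\xi):=A[\xi\xi^T].
\]
The operator $L=-A(D)$ is \emph{elliptic} if $\det A(\xi)\neq0$ for $\xi\ne0$. It is \emph{strongly elliptic} if $v\cdot A(\xi)v>0$ for all nonzero $\xi\in\R^n$ and $v\in\R^N$. Its transpose ${}^tL$ has the symbol $A(\xi)^T$.

We say that $L$ is \emph{equivalent to a strongly elliptic system} if $B_1LB_2$ is strongly elliptic for some constant invertible matrices $B_1,B_2$. Then $BL$ is strongly elliptic for $B=(B_2^T)^{-1}B_1$. Any constant matrix $B$ with this property will be called a \emph{multiplier} of $A$. We shall also use the condition
\begin{equation}\label{E}
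\det A[X]\neq0\quad\text{for every positive semidefinite }X\neq0.
\end{equation}

\subsection{Function spaces}
A domain is a connected open set. The norm of $L^2(\R^n)$ is denoted by $\norm{\cdot}$, and elements of $H^1_0(\Omega)$ are extended by zero. For a bounded open set $\Omega$, we equip $H^{-1}(\Omega)^N$ with the norm
\[
\norm{f}_{-1,\Omega}:=\sup\{\langle f,\phi\rangle:\phi\in C_c^\infty(\Omega)^N,\ \norm{D\phi}\le1\}.
\]
The Dirichlet problem is \emph{well posed in} $\Omega$ if $L:H^1_0(\Omega)^N\to H^{-1}(\Omega)^N$ is bijective. The inverse is then bounded.

\subsection{Main results}
We begin with the cases in which strong ellipticity is necessary. The new ones are $(n,N)=(3,2)$ and $(n,N)=(2,3)$.

\begin{theorem}\label{thm1}
Assume that $N=1$ or $nN\le6$. Then the following are equivalent.
\begin{enumerate}
\item The Dirichlet problem for $L$ is well posed in every bounded domain.
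\item Condition \eqref{E} holds.
\item $L$ is equivalent to a strongly elliptic system.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume that $N\ge2$ and $nN>6$. Then there is an elliptic system $L$, not equivalent to a strongly elliptic system, whose Dirichlet problem is well posed in every bounded open set $\Omega\subset\R^n$. Moreover,
\begin{equation}\label{unif}
\norm{Du}\le C\norm{Lu}_{-1,\Omega}\quad\forall u\in H^1_0(\Omega)^N,
\end{equation}
where $C$ does not depend on $\Omega$.
\end{theorem}

\begin{remark}\label{rem:open}
Since the constant in \eqref{unif} is uniform, well-posedness in all bounded open sets survives small perturbations of the coefficients, including bounded measurable perturbations in divergence form. For $N=2$ and $n\ge4$, we show in Section~\ref{sec4.3} that the systems with the properties stated in Theorem~\ref{thm2} contain a nonempty open set.
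\end{remark}

For the last theorem, let $Pu=\sum_\alpha P^\alpha D_\alpha u$ be a first order operator with constant real $N'\times N$ matrix coefficients. We impose two conditions on the pair $(L,P)$.
\begin{itemize}
\item[(H1)] If $U\ne0$ is an $\R^N$-valued homogeneous polynomial of degree $d\ge2$ with $LU=0$ and $PU=0$, then $d\le3$ and the components of $U$ have no nonconstant common factor.
\item[(H2)] Either $n=2$, or each mixed derivative $D_\alpha D_\beta u$, $\alpha\ne\beta$, is a fixed linear function of $DPu$.
\end{itemize}

\begin{theorem}\label{thm3}
Let $L$ be elliptic and let $(L,P)$ satisfy \textup{(H1)} and \textup{(H2)}. Then there is a constant $C=C(L,P)$ such that, for every bounded open set $\Omega\subset\R^n$,
\begin{equation}\label{apriori}
\norm{Du}\le C\big(\norm{Pu}+\norm{Lu}_{-1,\Omega}\big)\quad\forall u\in H^1_0(\Omega)^N.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}
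The implication (3)$\Rightarrow$(1) follows from Plancherel's theorem and the Lax--Milgram lemma. In this section and the next, $J$ denotes the rotation of $\R^2$ by a right angle.

\subsection{Necessity of condition \eqref{E}}\label{sec3.1}
This step is valid for all $n$ and $N$. Suppose that $A[X]v=0$, where $X\neq0$ is positive semidefinite and $|v|=1$. Put
\[
X_k=X+k^{-1}I,\qquad \psi_k(x)=s_k-(x-x_k)\cdot X_k(x-x_k),\qquad E_k=\{\psi_k>0\}.
\]
We choose $x_k$ and $s_k>0$ so that the ellipsoids $\overline{E_k}$ are disjoint, lie in the open unit ball, and converge to a point of its boundary. Let $\Gamma_k$ be a nonempty relatively open subset of $\partial E_k$, and let $\Omega$ be the ball with all the sets $\partial E_k\setminus\Gamma_k$ removed. Then $\Omega$ is a bounded domain, and $u_k=\max(\psi_k,0)\,v$ belongs to $H^1_0(\Omega)^N$. In $E_k$ we have
\[
Lu_k=2k^{-1}A[I]v=-(k\tr X_k)^{-1}(\Delta\psi_k)A[I]v .
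\]
Integrating by parts, we get for $\phi\in C_c^\infty(\Omega)^N$
\[
\langle Lu_k,\phi\rangle=\frac1{k\tr X_k}\int_{E_k}D\psi_k\cdot D(\phi\cdot A[I]v)+\int_{\Gamma_k}b_k\cdot\phi,
\]
where $b_k$ is a bounded function on $\partial E_k$ that does not depend on $\Gamma_k$. By the trace inequality, the last term is at most $C_k|\Gamma_k|^{1/2}\norm{D\phi}$. Taking $\Gamma_k$ small, we obtain $\norm{Lu_k}_{-1,\Omega}\le Ck^{-1}\norm{Du_k}$ for all $k$. So the problem is not well posed in $\Omega$, and (1)$\Rightarrow$(2) follows.

\subsection{Construction of a multiplier}
\begin{lemma}\label{lem:dual}
The symbol $A$ has no multiplier if and only if there is a nonempty finite family of nonzero vectors $\xi_j\in\R^n$, $v_j\in\R^N$ such that
\begin{equation}\label{cert}
\sum_jA(\xi_j)v_jv_j^T=0.
\end{equation}
\end{lemma}
\begin{proof}
We have $v\cdot BA(\xi)v=\tr(BA(\xi)vv^T)$. By the separation theorem, a multiplier exists exactly when $0$ is not in the convex hull of the compact set $\{A(\xi)vv^T:|\xi|=|v|=1\}$.
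\end{proof}

The restriction on $nN$ enters through the next lemma, whose proof is given in Sections~\ref{sec3.3} and \ref{sec3.4}.

\begin{lemma}\label{lem:semi}
Let $N\ge2$ and $nN\le6$. If \eqref{E} holds and $v\cdot A(\xi)v\ge0$ for all $\xi$ and $v$, then $A$ has a multiplier.
\end{lemma}

We now prove (2)$\Rightarrow$(3) by induction on $N$. For $N=1$, the quadratic form $A(\xi)$ is definite and we are done. For $N\ge2$, consider
\[
A_t(\xi)=A\big[(1-t)|\xi|^2I+t\xi\xi^T\big],\qquad 0\le t\le1.
\]
Each $A_t$ satisfies \eqref{E}. The set of $t$ for which $A_t$ has a multiplier is relatively open and contains $0$, so it suffices to show that it is closed. If $t$ is a limit point, then normalizing the multipliers and passing to the limit gives $B\ne0$ such that $v\cdot BA_t(\xi)v\ge0$ for all $\xi$ and $v$.

If $B$ is invertible, we apply Lemma~\ref{lem:semi} to $BA_t$. Otherwise, for $v\in\ker B^T$ we have $v\cdot BA_t(\xi)v=0$. Thus $v$ is annihilated by the symmetric part of $BA_t(\xi)$, which gives $BA_t(\xi)v=0$. Hence every $A_t(\xi)$ maps $\ker B^T$ into $\ker B$. In suitable bases of the source and the target, $A_t$ is therefore block upper triangular, with square diagonal blocks satisfying \eqref{E}. These blocks have multipliers $B_1,B_2$ by the induction hypothesis, and $\operatorname{diag}(B_1,sB_2)$ is a multiplier for large $s$. This proves the theorem, given Lemma~\ref{lem:semi}.

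To prove the lemma, let $S(\xi)\ge0$ be the symmetric part of $A(\xi)$ and let $V_\xi=\ker S(\xi)$. We suppose that \eqref{cert} holds, with $|\xi_j|=1$, and look for a contradiction. Taking the trace in \eqref{cert} shows that $v_j\in V_{\xi_j}$ for every $j$.

\subsection{Proof of Lemma~\ref{lem:semi} for two equations}\label{sec3.3}
Here $n\le3$ and $A(\xi)=S(\xi)+k(\xi)J$ for a quadratic form $k$. For $v\neq0$, let $\Sigma_v$ be the null space of the nonnegative quadratic form $\xi\mapsto v\cdot S(\xi)v$, and let $\Delta(v)$ be its determinant. For $\xi\in\Sigma_v$ we have $A(\xi)v=k(\xi)Jv$, so $k$ is definite on $\Sigma_v$ by ellipticity. In this way each direction $v$ with $\Delta(v)=0$ receives a sign.

Identity \eqref{cert} reads $\sum_jk(\xi_j)v_jv_j^T=0$. Terms with parallel $v_j$ have the same sign, and the matrices $vv^T$ belonging to three distinct directions are linearly independent. Hence at least four directions occur, and both signs occur. Since $\Delta$ is a nonnegative binary form of degree $2n\le6$ with four double zeros, it vanishes identically. So every direction has a sign. By compactness, the directions of each sign form a closed set. This contradicts the connectedness of the circle.

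\subsection{Proof of Lemma~\ref{lem:semi} for three equations}\label{sec3.4}
Here $n=2$. We use two facts, valid for a positive semidefinite matrix $S(\xi)$ of binary quadratic forms of any size $m\ge2$.

(a) \emph{If nonzero vectors taken from the kernels $V_\xi$ at distinct directions $\xi$ are linearly dependent, then $\det S\equiv0$.} Indeed, a minimal dependent subfamily with $p$ members spans a space of dimension $p-1$. The determinant of the form $S(\xi)$ restricted to this space is nonnegative, has degree $2p-2$, and vanishes at $p$ directions. So it vanishes identically.

(b) \emph{If $\det S\equiv0$ and $\adj S\not\equiv0$, then $\adj S=h\,vv^T$ and $Sv=0$, where $h$ is a polynomial and the components of $v(\xi)$ are coprime forms of some degree $d\le m-1$.} To see this, divide a nonzero column of $\adj S$ by the greatest common divisor of its entries, and use the symmetry of $\adj S$. Note that $v(\xi)\neq0$ for $\xi\ne0$.

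\smallskip\noindent
\emph{Case 1: the spaces $V_\xi$ have a common nonzero vector.} After an orthogonal change of basis this vector is $e_3$, and
\[
A=\begin{pmatrix}S'+kJ&a\\-a^T&0\end{pmatrix},\qquad \det A=Ja\cdot S'Ja .
\]
By ellipticity, for $\xi\ne0$ we have $S'(\xi)\ne0$, and $a(\xi)\cdot y\neq0$ whenever $0\neq y\in\ker S'(\xi)$. Write $v_j=(y_j,t_j)$ and $z_j=(a(\xi_j)\cdot y_j)y_j$. The last row of \eqref{cert} gives $\sum z_j=0$, while $a(\xi_j)\cdot z_j>0$ if $y_j\neq0$.

Suppose that some $y_j\ne0$. Grouping the terms with parallel $\xi_j$ and using (a), we get $\det S'\equiv0$. By (b), $\ker S'(\xi)$ is spanned by a vector $y(\xi)$ of degree $0$ or $1$. The form $a\cdot y$ has no nontrivial real zero, so its degree is even. Thus $y$ is constant and $a\cdot y$ has a fixed sign. Then all nonzero $z_j$ point in the same direction, which is absurd. Hence all $y_j$ vanish, and \eqref{cert} becomes $A[\sum t_j^2\xi_j\xi_j^T]e_3=0$. This contradicts \eqref{E}.

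\smallskip\noindent
\emph{Case 2: there is no such vector.} A nonnegative binary quadratic form with two null directions is zero. Therefore
\begin{equation}\label{disj}
V_\xi\cap V_\eta=\{0\}\quad\text{if $\xi$ and $\eta$ are not parallel}.
\end{equation}
In particular, $\dim V_\xi\ge2$ for at most one direction. Transpose \eqref{cert} and group the terms with parallel $\xi_j$. We obtain a vanishing sum of nonzero matrices whose ranges lie in the spaces $V_{\xi}$ at distinct directions. So $\det S\equiv0$ by (a).

Let $v(\xi)$ be given by (b). By \eqref{disj}, it takes distinct directions to distinct directions, so $d\in\{1,2\}$. Its components span all forms of degree $d$. For $d=1$ this follows from coprimality. For $d=2$, suppose that their span had a basis $q_1,q_2$. For generic $\xi$, the form $q_2(\xi)q_1-q_1(\xi)q_2$ has a simple zero at $\xi$, and hence a second real null direction $\eta$. Then $v(\eta)$ is parallel to $v(\xi)$, which is impossible.

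Next, each $v_j$ is parallel to $v(\xi_j)$. If $d=2$, then $h$ is a nonzero constant and every $V_\xi$ is a line. If $d=1$, let $f$ be a normal to the plane $v(\R^2)$, and let $\xi_0$ be the direction with $\dim V_{\xi_0}\ge2$, if there is one. Applying \eqref{cert} to $f$ gives $\sum_{\xi_j=\pm\xi_0}(v_j\cdot f)v_j=0$. So these $v_j$ lie in $v(\R^2)$, and by \eqref{disj} they are parallel to $v(\xi_0)$.

Let $\mathcal X$ be the span of the components of $z(\xi)=A(\xi)v(\xi)$. These are forms of degree $d+2$ without a common nontrivial real zero. Now \eqref{cert} says that
\begin{equation}\label{orth}
\sum_jc_j\,p(\xi_j)g(\xi_j)=0\quad\text{for all $p\in\mathcal X$ and all forms $g$ of degree $d$},
\end{equation}
where $c_j>0$. At least $d+2$ directions occur among the $\xi_j$, since otherwise we could choose $g$ vanishing at all of them but one. If $p=qg\in\mathcal X$ with $q$ a definite quadratic form, then \eqref{orth} makes $g$ vanish at these directions, so $g=0$. Thus no nonzero element of $\mathcal X$ has a definite quadratic factor.

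It follows that $\dim\mathcal X\le(d+3)-(d+1)=2$, and that the elements of $\mathcal X$ have no common factor. So $z=pb+p'b'$, with coprime forms $p,p'$ of degree $d+2$ and linearly independent vectors $b,b'\in\R^3$. From $v\cdot z=v\cdot Sv=0$ we get $(b\cdot v)p=-(b'\cdot v)p'$. Comparing degrees, we find $b\cdot v\equiv b'\cdot v\equiv0$. Hence $v(\xi)$ stays on one line, contrary to \eqref{disj}. This finishes the proof of Lemma~\ref{lem:semi} and of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}
In this section we take Theorem~\ref{thm3} for granted. Adding uncoupled Laplace equations preserves well-posedness, \eqref{unif}, and \eqref{cert}. It is therefore enough to treat the three cases
\[
N=2,\ n\ge4;\qquad N=3,\ n\ge3;\qquad N=4,\ n=2.
\]
In each case we construct an elliptic $L$ satisfying \eqref{cert}, and an operator $P$, such that both $(L,P)$ and $({}^tL,P)$ satisfy (H1) and (H2), and
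\begin{equation}\label{sos}
v\cdot A(\xi)v=|P(\xi)v|^2.
\end{equation}
This suffices. By Lemma~\ref{lem:dual}, there is no multiplier. By \eqref{sos},
\[
\norm{Pu}^2=\langle Lu,u\rangle\le\norm{Lu}_{-1,\Omega}\norm{Du},
\]
so \eqref{apriori} yields \eqref{unif} for both $L$ and ${}^tL$. Hence $L$ is injective, with closed and dense range.

\subsection{Two or three equations}\label{sec4.1}
Let $v_1,\dots,v_q\in\R^N$, $q\le n$, be pairwise linearly independent unit vectors, and let $K_1,\dots,K_q$ be skew-symmetric matrices such that
\begin{equation}\label{data}
K_\alpha v_\alpha\neq0\quad(1\le\alpha\le q),\qquad\sum_{\alpha=1}^qK_\alpha v_\alpha v_\alpha^T=0.
\end{equation}
For $N=2$, take $q=4$ and
\[
v_1=e_1,\quad v_2=e_2,\quad v_{3,4}=(e_1\pm e_2)/\sqrt2,\qquad K_1=K_2=J,\quad K_3=K_4=-J.
\]
For $N=3$, take $q=3$, three unit vectors $v_\alpha\perp e_3$ with zero sum, and $K_\alpha=e_3v_\alpha^T-v_\alpha e_3^T$. For $\alpha>q$ put $v_\alpha=0$ and $K_\alpha=0$. With $\Pi_\alpha=I-v_\alpha v_\alpha^T$, define
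\begin{equation}\label{ex1}
Lu=-\sum_{\alpha=1}^n(\Pi_\alpha+K_\alpha)D_\alpha^2u,\qquad Pu=(\Pi_1D_1u,\dots,\Pi_nD_nu).
\end{equation}
Then \eqref{sos} is clear, and \eqref{data} gives \eqref{cert} with the coordinate directions as the $\xi_j$. Suppose that $A(\xi)v=0$ with $\xi,v\neq0$. By \eqref{sos}, $\xi_\alpha\Pi_\alpha v=0$ for all $\alpha$. So exactly one $\xi_\alpha$ is nonzero, $\alpha\le q$, and $v$ is parallel to $v_\alpha$. This contradicts $K_\alpha v_\alpha\ne0$. Hence $L$ is elliptic.

For $\alpha\neq\beta$, a vector is determined by its images under $\Pi_\alpha$ and $\Pi_\beta$, which gives (H2). Let $U$ be as in (H1). Its mixed derivatives vanish, and $PU=0$ forces $U=\sum_{\alpha\le q}t_\alpha x_\alpha^dv_\alpha$. The equation $LU=0$ becomes $\sum t_\alpha x_\alpha^{d-2}K_\alpha v_\alpha=0$. Thus $d=2$ and at least two of the $t_\alpha$ are nonzero. For each $\alpha\le n$, the polynomial $\Pi_\alpha U$ is then nonzero and independent of $x_\alpha$. A common factor of the components of $U$ divides every $\Pi_\alpha U$, so it is constant. This proves (H1). Passing to ${}^tL$ only changes the signs of the $K_\alpha$.

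\subsection{Four equations in the plane}\label{sec4.2}
Let
\[
S(\xi)=\begin{pmatrix}\xi_2^2&-\xi_1\xi_2\\-\xi_1\xi_2&\xi_1^2\end{pmatrix},\qquad
\Theta(\xi)=\begin{pmatrix}\xi_1^2-2\xi_2^2&0\\0&\xi_2^2-2\xi_1^2\end{pmatrix},
\]
and define
\[
A(\xi)=\begin{pmatrix}S(\xi)&-\Theta(\xi)\\\Theta(\xi)&|\xi|^2I\end{pmatrix},\qquad
Pu=(D_1u^2-D_2u^1,\,Du^3,\,Du^4).
\]
Then \eqref{sos} holds. The kernel of $P(\xi)$ is spanned by $(\xi,0)$, and $A(\xi)$ maps this vector to $(0,\Theta(\xi)\xi)\neq0$. So $L$ is elliptic. The sum of the matrices $\Theta(\xi)\xi\xi^T$ over $\xi=e_1,e_2$ is $I$, and their sum over $\xi=e_1\pm e_2$ is $-2I$. This gives \eqref{cert}.

It remains to check (H1). Write $(x,y)$ for the coordinates. If $U$ is as in (H1), then $U=(D\Phi,0)$, where $\Phi$ is a form of degree $d+1$ with
\[
\Phi_{xxx}=2\Phi_{xyy},\qquad\Phi_{yyy}=2\Phi_{xxy}.
\]
The cubic solutions are $\Phi=a(2x^3+3xy^2)+b(2y^3+3x^2y)$, for which
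\[
D\Phi=3\begin{pmatrix}2x^2+y^2&2xy\\2xy&x^2+2y^2\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}.
\]
A common factor of $\Phi_x$ and $\Phi_y$ would give a repeated linear factor of the cubic $\Phi$, which must be real. This is impossible, as the determinant $2x^4+x^2y^2+2y^4$ is positive away from the origin.

The quartic solutions are the multiples of $\Phi_0=x^4+3x^2y^2+y^4$, whose derivatives $2x(2x^2+3y^2)$ and $2y(3x^2+2y^2)$ are coprime. A quintic solution has $D\Phi=(a\Phi_0,b\Phi_0)$, and equality of the mixed derivatives gives $a=b=0$. By differentiation, there are no nonzero solutions of higher degree either. Passing to ${}^tL$ only changes the sign of $\Theta$. This proves Theorem~\ref{thm2}.

\subsection{An open set of examples}\label{sec4.3}
Let $A$ be the symbol in \eqref{ex1} with $N=2$, and put $A_\delta=A-\delta|\xi|^2I$. We claim that for small $\delta>0$ there is no $B\ne0$ such that $v\cdot BA_\delta(\xi)v\ge0$ for all $\xi,v$. This is an open property of the symbol, so the assertion in Remark~\ref{rem:open} follows.

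Suppose that there were such matrices $B_\delta$ of norm one, converging to $B$ along a sequence $\delta\to0$. The four numbers $v_\alpha\cdot BK_\alpha v_\alpha$ are nonnegative and have zero sum by \eqref{data}. So $BJ$ is skew-symmetric, that is, $B=cI$, and $c>0$ by \eqref{sos}. But then, for small $\delta$,
\[
\sum_{\alpha=1}^4v_\alpha\cdot B_\delta A_\delta(e_\alpha)v_\alpha=-2\delta\tr B_\delta<0,
\]
which is a contradiction.

\section{Proof of Theorem~\ref{thm3}}\label{sec5}
In this section $C$ and $c$ are positive constants depending only on $L$ and $P$, and they may change from one occurrence to the next. We write $Q(x,r)=x+(-r,r)^n$ and $Q_r=Q(0,r)$.

The proof is by blow-up. The main difficulty is that the complement of $\Omega$ may consist of many small pieces on many scales. Such pieces could leave an extra term in the limit equation at points where the limit function does not vanish. The estimates in Sections~\ref{sec5.1} and \ref{sec5.2} serve to exclude this.

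\subsection{Decay of the oscillation}\label{sec5.1}
By (H1), the map $U\mapsto(LU,PU)$ is injective on quartic forms. Hence there is a linear map $\mathcal C$ such that
\begin{equation}\label{ft}
D^4u=\mathcal C(D^2Lu,D^3Pu)
\end{equation}
for every distribution $u$. The homogeneous operator $R(D)=DP\adj A(D)$ satisfies
\begin{equation}\label{compat}
R(D)Lu=-\det A(D)\,DPu.
\end{equation}
We also have
\begin{equation}\label{cancel}
R(\xi)e\not\equiv0\quad\text{for every }e\in\R^N\setminus\{0\}.
\end{equation}
Otherwise $f(\xi)=A(\xi)^{-1}e$ would satisfy $P(\xi)f(\xi)=0$. By \eqref{ft}, both $\xi_1^4f$ and $\xi_2^4f$ would be polynomials, and hence so would $f$. But $f$ is nonzero and homogeneous of degree $-2$.

Let $\cM$ be the set of nonnegative measures $\lambda$ on $Q_{1/2}$, of mass at most one, with the following properties: $R(D)(e\lambda)=0$ for some unit vector $e$, and, if $n\ge3$, $D_\alpha D_\beta\lambda=0$ for all $\alpha\neq\beta$.

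\begin{lemma}\label{lem:conc}
Let $\kappa_\theta(x)=\theta(\theta+|x|)^{1-n}$. Then $\gamma(\theta):=\sup_{\lambda\in\cM}\int\kappa_\theta\,d\lambda$ tends to $0$ as $\theta\to0$.
\end{lemma}
\begin{proof}
By a dyadic decomposition, it suffices to show that $t^{2-n}\lambda(Q_t)\to0$ as $t\to0$, uniformly in $\lambda\in\cM$.

Let $n\ge3$ and $t<1/4$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with integral one. Take $\psi\in C_c^\infty(-2t,2t)$ with integral one, $0\le\psi\le C/t$, and $\psi\ge c/t$ on $(-t,t)$. Expand $\prod_\alpha\psi(x_\alpha)$ after writing $\psi=\chi+(\psi-\chi)$. A term with two or more factors $\psi-\chi$ is a mixed derivative of a test function, so its integral against $\lambda$ vanishes. The other terms are bounded by $C/t$. Thus $\lambda(Q_t)\le Ct^{n-1}$.

Let $n=2$. If the claim were false, weak compactness would produce $\lambda\in\cM$ with an atom at the origin. Test $R(D)(e\lambda)=0$ with $\phi(x/t)$, where $\phi$ is a test function, and let $t\to0$. By homogeneity we obtain $R(D)(e\delta_0)=0$, contrary to \eqref{cancel}.
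\end{proof}

Fix an even function $\rho\in C^\infty(\R^n)$ with integral one which is positive in $Q_1$ and zero elsewhere. Put $\rho^t=t^{-n}\rho(\cdot/t)$.

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,\frac1{10})$ and $C$ with the following property. Let $U,\zeta:\R^n\to\R^N$ be smooth, let $\sigma=\rho*\rho^\theta$, and set
\begin{align*}
\omega&=\sup_{Q_{10}}\big(|\sigma*DU|+|\sigma*D^2U|\big),&
m&=\int_{Q_{10}}\big(\sigma*|\zeta|-|\sigma*\zeta|\big),\\
\omega'&=\sup_{Q_2}\big(\theta|\rho^\theta*DU|+\theta^2|\rho^\theta*D^2U|\big),&
h&=\sup_{Q_{12}}\big(|LU-\zeta|+|DPU|\big).
\end{align*}
Then $\omega'\le\frac12\omega+C(m+h)$.
\end{lemma}
\begin{proof}
Put $X=\omega+m+h$. Until $\theta$ is chosen, the constants are independent of it. Since $\sigma$ is supported in $Q_2$,
\begin{equation}\label{L1}
\int_{Q_8}|\zeta|\le m+\int_{Q_{10}}|\sigma*\zeta|\le C_0X.
\end{equation}
Let $\Gamma$ be a fundamental matrix of $L$ whose gradient is homogeneous of degree $1-n$. Write $U=\Gamma*(1_{Q_8}LU)+V$. The first term has norm at most $CX$ in $W^{1,1}(Q_8)$, and $LV=0$ in $Q_8$. By \eqref{ft}, $D^4V$ is a sum of derivatives of order at most four of functions with norm at most $CX$ in $L^1(Q_8)$. Since $L(D^4V)=0$, interior estimates give $|D^4V|\le CX$ in $Q_7$.

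Let $p$ be the cubic Taylor polynomial of $V$ at the origin. The bounds just obtained and the definition of $\omega$ give $|\sigma*Dp|\le CX$ in $Q_5$. Convolution with $\sigma$ changes the quadratic polynomial $Dp$ only by an additive constant, which is controlled by its second order coefficients. So all coefficients of $Dp$ are bounded by $CX$, and $|DV|+|D^2V|\le CX$ in $Q_3$. We also have $\theta|\rho^\theta*D\Gamma|+\theta^2|D\rho^\theta*D\Gamma|\le C\kappa_\theta$. After enlarging $C_0$, we arrive at
\begin{equation}\label{pot}
\omega'\le C_0\theta X+C_0\sup_{y\in Q_2}\int_{Q(y,1/4)}\kappa_\theta(y-z)|\zeta(z)|\,dz.
\end{equation}

By Lemma~\ref{lem:conc}, we can fix $\theta<1/10$ with $C_0\theta+C_0^2\gamma(\theta)<1/2$. We claim that there is $\eta>0$ such that $\omega'\le X/2$ whenever $m+h\le\eta X$. This proves the lemma, because $\omega'\le CX$ always holds by \eqref{L1} and \eqref{pot}.

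If the claim fails, there is a sequence $(U_k,\zeta_k)$ with $X=1$, $m+h\to0$, and $\omega'>1/2$. Let $y_k\in\overline{Q_2}$ realize the supremum in \eqref{pot}. We may assume that $y_k\to y$, and that $\zeta_k\to\nu$ and $|\zeta_k|\to\lambda$ weakly as measures in $Q_8$. Then $|\nu|\le\lambda$, $\lambda(Q_8)\le C_0$, and $\sigma*\lambda=|\sigma*\nu|$ in $Q_5$. Choose a unit vector $e$ with $e\cdot(\sigma*\nu)(y)=(\sigma*\lambda)(y)$. Since $\sigma>0$ in $Q_1$, we get $\nu=e\lambda$ in $Q(y,1)$.

In $Q_8$ we have $LU_k\to\nu$ and $DPU_k\to0$ as distributions. So $R(D)\nu=0$ by \eqref{compat}. If $n\ge3$, then (H2) also gives $D_\alpha D_\beta\nu=0$ for $\alpha\ne\beta$. Thus the restriction of $\lambda/C_0$ to $Q(y,1/2)$ is a translate of an element of $\cM$. Now \eqref{pot} yields $\limsup\omega'\le C_0\theta+C_0^2\gamma(\theta)<1/2$, a contradiction.
\end{proof}

\subsection{Estimates summed over all scales}\label{sec5.2}
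For $j\in\mathbb Z$, let
\[
r_j=\theta^j,\qquad\rho_j=\rho^{r_j},\qquad\sigma_j=\rho_j*\rho_{j+1},\qquad\varphi_j=\rho_j*\rho_{j+1}*\rho_{j+2}*\cdots.
\]
Then $\varphi_j=r_j^{-n}\varphi_0(\cdot/r_j)$ is a smooth even probability density supported in $Q_{2r_j}$. For a distribution $f$ we write $f_j=\varphi_j*f$, so that $f_j=\rho_j*f_{j+1}=\sigma_j*f_{j+2}$.

Let $0<\eps<1$ and suppose that
\begin{equation}\label{bad}
u\in C_c^\infty(\Omega)^N,\qquad\norm{Du}=1,\qquad\norm{Pu}+\norm{Lu}_{-1,\Omega}\le\eps.
\end{equation}
By density, our task is to show that $\eps$ cannot be arbitrarily small. By the Riesz representation theorem, $Lu=\dv F$ in $\Omega$ for some $F$ vanishing outside $\Omega$ with $\norm F=\norm{Lu}_{-1,\Omega}$. On $\R^n$ we set
\[
\mu=Lu-\dv F,\qquad g=(Pu,F),\qquad w=|u|.
\]
The distributions $\mu$ and $u$ have disjoint compact supports. Consequently,
\begin{equation}\label{supp}
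\operatorname{supp}\mu_j\cap\operatorname{supp}w_j=\emptyset\quad\text{for all large }j.
\end{equation}
We shall make no other use of $\Omega$. Note that $|u_j|\le w_j$. Define
\begin{align*}
\omega_j(x)&=\sup_{Q(x,10r_j)}\big(r_j|Du_j|+r_j^2|D^2u_j|\big),&
m_j&=\sigma_j*|\mu_{j+2}|-|\mu_j|\ge0,\\
h_j(x)&=r_j^2\sup_{Q(x,12r_j)}|Dg_{j+2}|,&
\bar m_j(x)&=r_j^{2-n}\int_{Q(x,10r_j)}m_j,
\end{align*}
and put $d_j=\bar m_j+h_j$.

Plancherel's theorem gives $\sum_jr_j^{2l}\norm{D^lf_j}^2\le C(l)\norm f^2$ for $l\ge1$. Together with the Sobolev embedding, which is needed for $h_j$, this yields
\begin{equation}\label{sq}
\begin{gathered}
\sum_jr_j^2\big(\norm{D^2u_j}^2+\norm{D^2w_j}^2+\norm{\mu_j}^2\big)+\sum_jr_j^{-2}\norm{\bar m_j}^2\le C,\\
\sum_jr_j^2\norm{Dg_j}^2+\sum_jr_j^{-2}\norm{h_j}^2\le C\eps^2.
\end{gathered}
\end{equation}
From the definitions,
\begin{equation}\label{mu}
r_j^2|\mu_j|\le C(\omega_j+h_j).
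\end{equation}
We apply Lemma~\ref{lem:decay} to $U=u_{j+2}(x+r_j\,\cdot)$ and $\zeta=r_j^2\mu_{j+2}(x+r_j\,\cdot)$, and recall that $u_j(x)$ is an average of $u_{j+1}$ over $Q(x,r_j)$. For $y\in Q(x,r_j)$ this gives
\begin{equation}\label{step}
\omega_{j+1}(y)\le\tfrac12\omega_j(x)+C_1d_j(x),\qquad
|u_{j+1}(y)-u_j(x)|\le C_1\big(\omega_j(x)+d_j(x)\big).
\end{equation}

\begin{lemma}\label{lem:sum}
Let $M_0=\max(4C_1,20n)$, $E_j=\{|u_j|>M_0\omega_j\}$, and
\[
Y_j=m_jw_j+1_{E_j}|\mu_j|\min\big(|u_j|,\omega_j/\eps\big).
\]
Then $\sum_j\int Y_j\le C$.
\end{lemma}
\begin{proof}
Let $I_j=\int|\mu_j|w_j$. Since $\sigma_j$ is even,
\begin{align*}
\int m_jw_j&=I_{j+2}-I_j+\int|\mu_{j+2}|\,(\sigma_j*\sigma_j*w_{j+2}-w_{j+2})\\
&\le I_{j+2}-I_j+Cr_j^2\norm{\mu_{j+2}}\,\norm{D^2w_{j+2}}.
\end{align*}
The numbers $I_j$ are nonnegative, and they vanish for large $j$ by \eqref{supp}. Summing and using \eqref{sq}, we get
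\begin{equation}\label{kato}
\sum_j\int m_jw_j\le C.
\end{equation}

Next, for $M\ge M_0$, put $G_j=\max(|u_j|-M\omega_j,0)$ and $E_j^M=\{G_j>0\}$. If $x\in E_j^M$ and $y\in Q(x,r_j)$, then \eqref{step} shows that
\[
G_{j+1}(y)\ge G_j(x)+M\big(\tfrac14\omega_j(x)-2C_1d_j(x)\big).
\]
Since $G_{j+1}\ge0$ and $\rho_j*|\mu_{j+1}|\ge|\mu_j|$, it follows that
\begin{align*}
\int|\mu_{j+1}|G_{j+1}&=\iint\rho_j(x-y)|\mu_{j+1}(y)|G_{j+1}(y)\,dy\,dx
\ge\int|\mu_j(x)|\inf_{Q(x,r_j)}G_{j+1}\,dx\\
&\ge\int|\mu_j|G_j+M\int_{E_j^M}|\mu_j|\big(\tfrac14\omega_j-2C_1d_j\big).
\end{align*}
We sum over $j$ as before, using \eqref{supp}. Then \eqref{mu}, \eqref{sq}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{bell}
\sum_j\int_{E_j^M}|\mu_j|\omega_j\le8C_1\sum_j\int_{E_j^M}|\mu_j|d_j
\le C\sum_j\int_{E_j^M}r_j^{-2}\bar m_j\omega_j+C\eps,
\end{equation}
where $C$ is independent of $M$.

Let $M$ run through the numbers $2^lM_0$ with $1\le2^l\le1/\eps$. Their sum is at most $C/\eps$, and
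\[
\tfrac12\,1_{E_j}\min\big(|u_j|,\omega_j/\eps\big)\le\sum_MM\omega_j1_{E_j^M}\le2|u_j|1_{E_j}.
\]
Multiplying \eqref{bell} by $M$ and adding, we find
\[
\sum_j\int_{E_j}|\mu_j|\min\big(|u_j|,\omega_j/\eps\big)\le C\sum_j\int_{E_j}r_j^{-2}\bar m_j|u_j|+C.
\]
If $x\in E_j$, then $w_j\ge|u_j|\ge|u_j(x)|/2$ throughout $Q(x,10r_j)$, because $M_0\ge20n$. So the last sum is at most $C\sum_j\int m_jw_j$, which is bounded by \eqref{kato}.
\end{proof}

By ellipticity and Plancherel's theorem, $\sum_jr_j^2\norm{Lu_j}^2\ge c$. Hence $\sum_jr_j^2\norm{\mu_j}^2\ge c$ if $\eps$ is small. If $M_0\le\Lambda\le1/\eps$, then $|\mu_j|\omega_j\le Y_j/\Lambda$ outside the set
\[
Z_j=\{|u_j|\le\Lambda\omega_j\}.
\]
By \eqref{mu}, \eqref{sq}, and Lemma~\ref{lem:sum}, it follows that $\sum_j\int_{\R^n\setminus Z_j}r_j^2|\mu_j|^2\le C/\Lambda+C\eps$. We can therefore fix $\Lambda=\Lambda(L,P)\ge M_0$ so that, for all small $\eps$,
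\begin{equation}\label{low}
\sum_j\int_{Z_j}r_j^2|\mu_j|^2\ge c.
\end{equation}

\subsection{The blow-up}\label{sec5.3}
Suppose that the theorem is false. Then \eqref{bad} holds for a sequence of pairs $(\Omega,u)$ with $\eps\to0$. We suppress the index of this sequence and pass to subsequences freely. Let $k\ge1$ be a large integer, to be fixed in terms of $L$ and $P$. The constants $C$ and $c$ below do not depend on $k$.

Put $a=4/r_k$ and $Z_j^*=\{y:Q(y,ar_j)\cap Z_j\neq\emptyset\}$. For $y\in Z_j^*$, let $T_j(y)$ be the sum of $Y_i(y)$ over those $i\ge j$ for which $y\notin Z_l^*$ whenever $j<l\le i$. For $y\notin Z_j^*$, let $T_j(y)=0$. Each $Y_i(y)$ is counted for at most one $j$. By \eqref{sq} and Lemma~\ref{lem:sum}, the functions
\[
\Psi_j=r_j^2\big(|D^2u_j|^2+|D^2w_j|^2+\eps^{-2}|Dg_j|^2\big)+T_j
\]
satisfy $\sum_j\int\Psi_j\le C$. Consider the quantities
\[
\int_{Q(x,r_j)\cap Z_{j+k}}r_{j+k}^2|\mu_{j+k}|^2\qquad\text{and}\qquad\sum_{i\ge0}(1+i)^{-2}\int_{Q(x,20r_j)}\Psi_{j+i}.
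\]
Integrate them with respect to $r_j^{-n}dx$ and sum over $j$. The first gives at least $c$ by \eqref{low}, and the second gives at most $C$. So there is a pair $(j,x)$ for which the first quantity is positive and the second is at most $C$ times the first.

We translate by $x$, dilate by $r_j$, and multiply $u$ by a constant, transforming $F$ accordingly and keeping the number $\eps$. The dilation merely shifts the indices, \eqref{step} is preserved, and all the integrands above scale like $|Du|^2$. In place of $\norm{Du}=1$, we now have
\begin{equation}\label{norm}
\int_{Q_1\cap Z_k}r_k^2|\mu_k|^2=1,\qquad\int_{Q_{20}}\Psi_i\le C(1+i)^2\quad\forall i\ge0.
\end{equation}
In particular $Z_k$ meets $Q_1$, and hence $Q_3\subset Z_k^*$.

Since $\rho_i$ is even, \eqref{norm} shows that $u_{i+1}-u_i$ has norm at most $C(1+i)r_i$ in $L^2(Q_{19})$ and at most $C(1+i)/r_i$ in $H^2(Q_{19})$. Also $\norm{D^2u_0}_{L^2(Q_{20})}\le C$. The same bounds hold for $w$. By interpolation and summation, there are affine functions $\ell$ and $\ell'$ such that
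\begin{equation}\label{aff}
\norm{u-\ell}_{H^{3/4}(Q_{19})}+\norm{\,|u|-\ell'}_{L^2(Q_{19})}\le C.
\end{equation}
A nonnegative affine function on $Q_3$ that vanishes at an interior point is zero. By compactness, every real affine function $f$ therefore satisfies
\begin{equation}\label{affine}
\norm f_{L^2(Q_3)}\le C|f(z)|+C\norm{\min(f,0)}_{L^2(Q_3)}\quad\forall z\in\overline{Q_2}.
\end{equation}

We claim that $\ell$ stays bounded along the sequence if $k$ is large. If not, then by \eqref{aff} suitable multiples of $u$ converge in $L^2(Q_{19})$ to an affine map $\hat\ell\neq0$ such that $|\hat\ell|$ is affine in $Q_{19}$. As $Z_k$ meets $Q_1$, there is $z\in\overline{Q_1}$ with $|\hat\ell(z)|\le\Lambda r_k|D\hat\ell|$. Then \eqref{affine} gives $\norm{\hat\ell}_{L^2(Q_3)}\le Cr_k\norm{\hat\ell}_{L^2(Q_3)}$, which is impossible for large $k$.

We may thus assume that $u\to W$ in $L^2(Q_{19})$, where $W\in H^{3/4}(Q_{19})^N$. For each $i\ge k$, $u_i\to W_i$ in $Q_{10}$ uniformly with all derivatives, and $Dg_i=\rho_i*Dg_{i+1}\to0$ uniformly there by \eqref{norm}. Hence
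\begin{equation}\label{limit}
DPW=0\ \text{ in }Q_{10},\qquad\int_{Q_1}r_k^2|LW_k|^2\ge1,\qquad\norm{\,|W|-\ell'}_{L^2(Q_3)}\le C
\end{equation}
for some affine function $\ell'$.

From now on $w_i,\omega_i,m_i,\bar m_i$, and $E_i$ $(i\ge k)$ refer to the limit; that is, they are formed with $W$ and $LW$ in place of $u$ and $\mu$. The first four are uniform limits in $Q_5$ of their counterparts along the sequence. So \eqref{step} holds for $W$ at $x\in Q_3$, with $d_j=\bar m_j$. Put
\[
Y_i^\infty=m_iw_i+1_{E_i}|LW_i|\,|W_i|.
\]
Since $\omega_i>0$ wherever $LW_i\ne0$, and $\eps\to0$, we have $Y_i^\infty\le\liminf Y_i$ in $Q_3$.

Given $i_0>k$ and $i\ge i_0$, let $\Sigma_i$ be the set of $y\in Q_3$ such that
\[
|W_l|>\Lambda\omega_l\ \text{ on }\overline{Q(y,ar_l)}\quad\text{for all }l\text{ with }i_0\le l\le i.
\]
Let $y\in\Sigma_i$. Far enough along the sequence we have $y\notin Z_l^*$ for $i_0\le l\le i$, while $y\in Z_k^*$. Then $Y_{i_0}(y)+\dots+Y_i(y)\le\sum_{k\le j<i_0}T_j(y)$. Fatou's lemma and \eqref{norm} now give, for every choice of $i_0$,
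\begin{equation}\label{finite}
\sum_{i\ge i_0}\int_{\Sigma_i}Y_i^\infty<\infty.
\end{equation}

\subsection{The equation satisfied by the limit}
We use the precise representative of $W$.

\begin{lemma}\label{lem:reg}
Let $x_0\in Q_3$ be a Lebesgue point of $W$ with $W(x_0)\ne0$. Then $LW=0$ in a neighborhood of $x_0$.
\end{lemma}
\begin{proof}
Let $\tau=|W(x_0)|$. It suffices to find $i_0$ and a neighborhood $Q'$ of $x_0$ such that
\begin{equation}\label{goal}
Q'\subset\Sigma_i\quad\text{and}\quad|W_i|\ge\tau/2\ \text{ in }Q'\qquad\text{for all large }i.
\end{equation}
Indeed, since $\Sigma_i\subset E_i$, \eqref{finite} then implies $\int_{Q'}|LW_i|\to0$.

Let $n\ge3$. By (H2) and \eqref{limit}, the mixed derivatives of $W$ vanish in $Q_{10}$, so $W$ is a sum of functions of one variable. Up to a constant, each of them is an average of $W$ over the remaining variables. So each lies in $H^{3/4}(-10,10)$, and $W$ is continuous. Then $W_i\to W$ and $\omega_i\to0$ locally uniformly, and \eqref{goal} follows.

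Let $n=2$. Since $x_0$ is a Lebesgue point,
\[
\delta_i:=\sup_{Q(x_0,4ar_i)}\big(|W_i-W(x_0)|+\omega_i\big)\to0.
\]
Choose $i_0>k$ so that, for all $i\ge i_0$, the cube $Q(x_0,4ar_i)$ lies in $Q_3$ and $|W_i|>\Lambda\omega_i$ on it. For a small $\eta>0$, use \eqref{finite} to choose $i_1>i_0$ with
\[
\delta_{i_1}\le\eta,\qquad\sum_{i\ge i_1}\int_{\Sigma_i}Y_i^\infty\le\eta\tau.
\]
For $i\ge i_1$, put $t_i=2a(r_{i_1}+r_i)$, $Q^i=Q(x_0,t_i)$, and $\tilde Q^i=Q(x_0,t_{i+1}+10r_i)$. Since $a\ge40$, we have $t_i-t_{i+1}\ge(a+11)r_i$. We prove by induction that
\begin{equation}\label{ind}
|W_i-W(x_0)|+\Lambda\omega_i<\tau/2\quad\text{in }Q^i\qquad\forall i\ge i_1.
\end{equation}

For $i=i_1$ this holds if $\eta$ is small. Suppose that it holds up to the index $i$, and let $i_1\le l\le i$. If $y\in\tilde Q^l$, then $\overline{Q(y,ar_j)}$ lies in $Q^j$ for $i_1\le j\le l$, and in $Q(x_0,4ar_j)$ for $i_0\le j<i_1$. Hence $\tilde Q^l\subset\Sigma_l$. Also $w_l\ge\tau/2$ in $\tilde Q^l$. As $n=2$, we obtain
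\[
\sum_{l=i_1}^i\sup_{Q^{l+1}}\bar m_l\le\sum_{l=i_1}^i\int_{\tilde Q^l}m_l\le\frac2\tau\sum_{l=i_1}^i\int_{\Sigma_l}Y_l^\infty\le2\eta.
\]
The first inequality in \eqref{step} now gives $\sum_{l=i_1}^{i+1}\sup_{Q^l}\omega_l\le C\eta$. The second then gives $|W_{i+1}-W(x_0)|\le C\eta$ in $Q^{i+1}$. Here $C$ is independent of $i$, so the induction closes when $\eta/\tau$ is small. Thus \eqref{goal} holds with $Q'=Q(x_0,2ar_{i_1})$.
\end{proof}

\subsection{Conclusion of the proof}
Let $x_0$ be as in Lemma~\ref{lem:reg}. By \eqref{ft} and \eqref{limit}, $W$ agrees near $x_0$ with a polynomial $p$ satisfying $Lp=0$ and $DPp=0$. Let $\cO$ be the component of $Q_3\cap\{p\neq0\}$ that contains $x_0$. We claim that $W=p$ in $\cO$.

We use a standard property of $H^s$ with $s>1/2$: on almost every line parallel to a coordinate axis, all points are Lebesgue points and the precise representative is continuous along the line. This holds because quasi-every point is a Lebesgue point, the precise representative is quasicontinuous, and sets of small $(s,2)$-capacity have small $(n-1)$-dimensional Hausdorff content; see \cite[Sections 5.1 and 6.2]{AH}. Call such lines good for $W$.

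Let $\cO'$ be the open set of points of $\cO$ near which $W=p$. Consider a segment in $\cO$ that lies on a good line and meets $\cO'$. At a limit point of the part of the segment in $\cO'$, we have $W=p\neq0$. By Lemma~\ref{lem:reg}, $W$ is a polynomial near that point, and this polynomial agrees with $p$ on an open set. So the entire segment lies in $\cO'$. Applying this in each coordinate direction in turn, together with Fubini's theorem, we see that any open cube in $\cO$ that meets $\cO'$ is contained in $\cO'$. Hence $\cO'=\cO$, as claimed.

If $p$ is not affine, then (H1) applies to its leading homogeneous part. A common factor of the components of $p$ would give one for the leading part, so the zero set of $p$ has dimension at most $n-2$. Whenever the zero set has dimension at most $n-2$ or misses $Q_3$, the set $\cO$ has full measure in $Q_3$. Then $LW=0$ in $Q_3$, contrary to \eqref{limit}. Therefore $p$ is affine, and its zero set is a hyperplane that meets $Q_3$.

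As $x_0$ was arbitrary, we have shown that
\[
W=\sum_lp_l1_{\cO_l}\quad\text{a.e. in }Q_3.
\]
Here the $\cO_l$ are pairwise disjoint intersections of $Q_3$ with open half-spaces, and $p_l$ is affine and vanishes on the corresponding hyperplane. Let $b=\norm W_{L^2(Q_3)}$. If $\cO_l$ meets $Q_{5/2}$, then it contains a ball of radius $1/8$. So there are at most $C$ such indices, and $|Dp_l|\le Cb$ for each of them. Thus $W$ is Lipschitz in $Q_{5/2}$ with constant $Cb$, and locally affine there off at most $C$ hyperplanes. In $Q_1$, the function $|LW_k|$ is therefore bounded by $Cb/r_k$ and vanishes outside a set of measure $Cr_k$. By \eqref{limit},
\begin{equation}\label{last}
1\le Cb^2r_k.
\end{equation}

It remains to bound $b$ independently of $k$. Since $LW_k\not\equiv0$ in $Q_1$, one of the hyperplanes meets $Q_2$ at a point $z$, and $W(z)=0$. For $0<t<1/2$, we average $\ell'$ over $Q(z,t)$ and use \eqref{limit} to get
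\[
|\ell'(z)|\le Cbt+Ct^{-n/2},\qquad\norm{\min(\ell',0)}_{L^2(Q_3)}\le C.
\]
By \eqref{limit} and \eqref{affine}, $b\le C+\norm{\ell'}_{L^2(Q_3)}\le Cbt+Ct^{-n/2}$. A small fixed $t$ gives $b\le C$. Now \eqref{last} says that $1\le C\theta^k$, which is false for large $k$. This contradiction proves Theorem~\ref{thm3}.

\section{Remark on complex coefficients}\label{sec6}
For complex matrices $A^{\alpha\beta}$, strong ellipticity means that $\operatorname{Re}(\bar v\cdot A(\xi)v)>0$ for nonzero $\xi\in\R^n$ and $v\in\mathbb C^N$, and complex multipliers are allowed. In this setting only the scalar case survives.

\begin{theorem}
Let $n\ge2$. For complex $N\times N$ systems, well-posedness of the Dirichlet problem in every bounded domain implies equivalence to a strongly elliptic system if and only if $N=1$.
\end{theorem}
\begin{proof}
Let $N=1$. The argument of Section~\ref{sec3.1} gives \eqref{E}. So the compact convex set $\{A[X]:X\ge0,\ \tr X=1\}\subset\mathbb C$ misses the origin, and a rotation moves it into the open right half-plane.

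For the other direction it is enough to take $N=2$. If $n=2$, let $A=S+i\Theta$ and $Pu=D_1u^2-D_2u^1$, in the notation of Section~\ref{sec4.2}. If $n\ge3$, use \eqref{ex1} with three unit vectors $v_\alpha\in\R^2$ of zero sum and the skew-Hermitian matrices
\[
K_\alpha=i\big(e_1v_\alpha^T+v_\alpha e_1^T-(e_1\cdot v_\alpha)v_\alpha v_\alpha^T\big).
\]
These satisfy $K_\alpha v_\alpha=ie_1$, and hence \eqref{data}.

In both cases $\operatorname{Re}(\bar v\cdot A(\xi)v)=|P(\xi)v|^2$. As in Section~\ref{sec4}, the system is elliptic and \eqref{cert} holds with real vectors $v_j$, which excludes complex multipliers. The real and imaginary parts of a homogeneous polynomial solution of $LU=0$, $PU=0$ are again solutions, of the forms found in Section~\ref{sec4}. So $L$ and its adjoint, viewed as real systems of four equations, satisfy (H1) and (H2). Well-posedness in every bounded open set follows from Theorem~\ref{thm3} as before.
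\end{proof}

\end{document}
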